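\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{\operatorname{HS}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\rC}{\operatorname{C}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}

\newtheorem{introresult}{Theorem}
\renewcommand{\theintroresult}{\Alph{introresult}}
\newtheorem{introcorollary}[introresult]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
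\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Charfiniteness via density operators]{Charfiniteness of twin building lattices via density operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20G44, 22D10, 22D25, 22E40, 43A35}
\keywords{Kac--Moody groups, twin building lattices, charmenability, charfiniteness, Howe--Moore property, Wigner--Yanase--Lieb concavity}

\begin{abstract}
Let $\Gamma$ be the quotient by its center of a minimal simply connected split Kac--Moody group of compact-hyperbolic type over $\F_q$, where $q\geq11$, or $q\geq4$ if the Weyl group is $3$-spherical. Houdayer and Le Bars proved that $\Gamma$ is charfinite. We give a short proof of their theorem that uses no Poisson boundary, no von Neumann algebra theory and no hyperbolic geometry.

We average density operators along a random walk in one of the two factors. By concavity, the inner products of their square roots become superharmonic, and finite covolume makes them constant. Two applications of the Howe--Moore property and B.~H.~Neumann's covering lemma finish the proof. The argument applies to any simple Kazhdan lattice with dense projections in a product of two noncompact totally disconnected Howe--Moore groups.
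\end{abstract}

\maketitle

\section{Introduction}

\subsection{Kac--Moody groups: charfiniteness and rigidity}

A countable group $\Delta$ acts by conjugation on the compact convex set $\cP(\Delta)$ of positive definite functions with $\varphi(e)=1$. The fixed points are the \emph{traces}, and the extremal traces are the \emph{characters}. Bader, Boutonnet, Houdayer and Peterson \cite{BBHP22} introduced two rigidity properties of this action, \emph{charmenability} and the stronger \emph{charfiniteness}. Roughly speaking, they ask that every nonempty compact convex invariant set contain a trace, and that all characters be of an obvious kind. The definitions are recalled in Section~\ref{sec:charm}. These properties are known for large classes of higher-rank lattices \cite{BH21,BBHP22,BBH23}.

Fix an indecomposable generalized Cartan matrix $A$ whose Weyl group $W$ is of compact-hyperbolic type, and a prime power $q$. Let $\Lambda=\mathscr G_A(\F_q)$ be the corresponding minimal simply connected split Kac--Moody group, and let $\Gamma=\Lambda/Z(\Lambda)$. Our aim is to give a short proof of the main theorem of \cite{HLB26}.

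\begin{introresult}[Houdayer--Le Bars]\label{thm:main}
If $q\geq11$, or if $q\geq4$ and $W$ is $3$-spherical, then $\Gamma$ is charfinite.
\end{introresult}

The proof also yields the two applications drawn in \cite{HLB26}. The statement about invariant random subgroups was first proved by Caprace and Thom \cite{CT26}.

\begin{introcorollary}\label{cor:subgroups}
Let $\Gamma$ be as in Theorem~\ref{thm:main}. Its characters are $1_\Gamma$ and $\delta_e$. Its invariant random subgroups are the convex combinations of $\delta_{\{e\}}$ and $\delta_\Gamma$. Its uniformly recurrent subgroups are $\{\{e\}\}$ and $\{\Gamma\}$.
\end{introcorollary}

\begin{introcorollary}\label{cor:unitary}
Let $\Gamma$ be as in Theorem~\ref{thm:main}, and let $\rho$ be a nonzero unitary representation of $\Gamma$ without nonzero invariant vectors. Then $\rho$ is weakly mixing and nonamenable, and it weakly contains the regular representation $\lambda$. The only tracial state of $\rC^*_\rho(\Gamma)$ is the one given by $\delta_e$, and every proper ideal lies in the kernel of $\rC^*_\rho(\Gamma)\to\rC^*_\lambda(\Gamma)$.
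\end{introcorollary}

\subsection{An averaging criterion}

For $\varphi\in\cP(\Delta)$, let $\cC(\varphi)$ be the closed convex hull of the conjugates of $\varphi$. Let $t(\varphi)\in[0,1]$ be the squared norm of the $\Delta$-invariant component of its GNS vector. All three statements above follow from the next one, in which buildings play no role.

\begin{introresult}\label{thm:criterion}
Let $G_1$ and $G_2$ be noncompact, second countable, totally disconnected locally compact groups with the Howe--Moore property. Let $\Gamma<G_1\times G_2$ be a lattice whose two projections are dense. Suppose that $\Gamma$ is simple and has property~{\rm (T)}. Then
\[
t(\varphi)\,1_\Gamma+\bigl(1-t(\varphi)\bigr)\,\delta_e\ \in\ \cC(\varphi)
\qquad\text{for every }\varphi\in\cP(\Gamma).
\]
\end{introresult}

That Kac--Moody lattices meet these hypotheses is due to R\'emy \cite{Re99}, Caprace--R\'emy \cite{CR09} and Caprace--Thom \cite{CT26}. The same facts are the starting point of \cite{HLB26}, which contains the only earlier proof of Theorem~\ref{thm:main} that we know. From there, that proof needs three further layers:
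\begin{itemize}
\item the charmenability criterion and the factor-extraction theorem of \cite{BBHP22}, which concern equivariant ucp maps from von Neumann algebras to the Poisson boundary;
\item a singularity theorem for such maps, proved with the standard form;
\item the construction of random walks whose Poisson boundaries are the visual boundaries of the two buildings, and a proof that $\Gamma$ acts essentially freely on them.
\end{itemize}
We use none of these. Apart from textbook facts on property~(T), the proof of Theorem~\ref{thm:criterion} quotes only Mal'cev's theorem and Neumann's covering lemma. On the other hand, we do not recover the results of \cite{HLB26} on boundaries and $\rC^*$-simple measures, nor its criterion for general locally compact factors.

Several ideas are borrowed. Applying the Howe--Moore property to square roots of states is the idea behind \cite[Theorem~3.2]{HLB26}, and that property was used for character rigidity earlier by Creutz and Peterson \cite{CP13}. Averaging in one factor in order to obtain a continuous action of the other is the principle of the factor theorems of Bader--Shalom \cite{BS06} and \cite[Theorem~5.8]{BBHP22}. Bounding the coefficients of $\pi$ by those of $\pi\otimes\overline\pi$ is a step in \cite[\S3.2]{CT26}. Conjugating by a chamber stabilizer to keep one coordinate bounded appears in the proof of \cite[Theorem~5.10]{HLB26}. The form of the conclusion is that of the $\rC^*$-simplicity criterion of Haagerup and Kennedy \cite{Ha16,Ke20}. What we add is that trace concavity and a Liouville lemma can replace the first two layers, and Neumann's lemma the third.

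\subsection{Outline of the strategy and organization of the paper}

Let $X_i$ be the quotient of $G_i$ by a compact open subgroup. In the Kac--Moody case, $X_1$ and $X_2$ are the chamber sets of the two buildings. The conjugates of a positive definite function are given by density operators. Averaging them, we attach equivariantly to each $(x,y)\in X_1\times X_2$ a density operator that is almost harmonic in $y$. In the limit, the square roots of these operators define unit vectors $\xi(x,y)$. The function $y\mapsto\langle\xi(x,y),\xi(x',y)\rangle$ is superharmonic and invariant under a lattice of $G_2$, so it is constant. Hence the vectors $\xi(\,\cdot\,,y)$ span a unitary representation of $G_1$. The Howe--Moore property then shows that $\xi(x,y)$ tends weakly to $0$ when first $x$ and then $y$ go to infinity. It remains to conjugate a given finite subset of $\Gamma\setminus\{e\}$ to infinity in the same order.

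Section~\ref{sec:prelim} contains the definitions and the preliminary lemmas. Theorem~\ref{thm:criterion} is proved in Section~\ref{sec:averaging}, and it is applied to Kac--Moody groups in Section~\ref{sec:twin}.

\subsection*{Use of AI tools}
The argument and the text were produced by an AI model, starting from \cite{HLB26}. They have not been checked by a human referee.

\section{Irreducible lattices and density operators}\label{sec:prelim}

\subsection{Charmenability}\label{sec:charm}

A unitary representation $\pi$ is \emph{amenable} if $\pi\otimes\overline\pi$ weakly contains the trivial representation. A character is called amenable, or finite dimensional, if its GNS representation is. Following \cite{BBHP22}, a countable group $\Delta$ is \emph{charmenable} if
\begin{enumerate}[$(\rm i)$]
\item each nonempty compact convex invariant subset of $\cP(\Delta)$ contains a trace;
\item each character is supported on the amenable radical $\Rad(\Delta)$ or generates an amenable von Neumann algebra.
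\end{enumerate}
It is \emph{charfinite} if, moreover,
\begin{enumerate}[$(\rm i)$]
\setcounter{enumi}{2}
\item $\Rad(\Delta)$ is finite;
\item in each finite dimension, $\Delta$ has finitely many classes of unitary representations;
\item each amenable character is finite dimensional.
\end{enumerate}

A locally compact group has the \emph{Howe--Moore property} if the matrix coefficients of each continuous unitary representation without nonzero invariant vectors vanish at infinity.

We use the following facts on property~(T) \cite[Chapter~1]{BHV08}. It passes to finite products and to lattices. An infinite countable group with property~(T) is nonamenable. It has a finite symmetric generating set $\Sigma$ and a constant $\kappa>0$ such that
\begin{equation}\label{eq:T}
\max_{s\in\Sigma}\|\pi(s)v-v\|\geq\kappa\|v\|
\end{equation}
for every unitary representation $\pi$ without nonzero invariant vectors and every vector $v$.

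\subsection{The lattice and its two coset spaces}

Until the end of Section~\ref{sec:averaging}, the groups $\Gamma$, $G_1$ and $G_2$ are as in Theorem~\ref{thm:criterion}. Choose compact open subgroups $K_i<G_i$. Put $X_i=G_i/K_i$, let $o_i\in X_i$ be the trivial coset, and let $\Gamma_i$ be the stabilizer of $o_i$ in $\Gamma$.

The set $X_i$ is infinite, and $\Gamma$ acts transitively on it by density. The orbits of $\Gamma_i$ on $X_i$ are finite, so $\Gamma_i$ is commensurated by $\Gamma$. Since $\Gamma$ is discrete, it acts on $X_1\times X_2$ with finite stabilizers. If $O$ is an open subgroup of $G_1\times G_2$, then $(\Gamma\cap O)\backslash O$ is an open subset of $\Gamma\backslash(G_1\times G_2)$, so $\Gamma\cap O$ is a lattice in $O$. In particular $\Gamma_1$ and $\Gamma_2$ are lattices in noncompact groups, hence are infinite.

Fix $\Sigma$ and $\kappa$ as in \eqref{eq:T}, and put $B=K_2\Sigma K_2\subset G_2$, where $\Sigma$ is identified with its projection. Declare the neighbors of $go_2$ to be the points $gbo_2$ with $b\in B$. This makes $X_2$ a connected, locally finite, $G_2$-invariant graph, possibly with loops. Let $P$ be the operator that averages a function on $X_2$ over the neighbors of each vertex. If $m_B$ is the left Haar measure restricted to $B$ and normalized, then
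\begin{equation}\label{eq:P}
Pf(go_2)=\int_Bf(gbo_2)\dd m_B(b).
\end{equation}

\begin{lemma}\label{lem:liouville}
Let $\Delta$ be the subgroup of $\Gamma$ fixing two given points of $X_1$. Every bounded $\Delta$-invariant function $f:X_2\to\R$ with $Pf\leq f$ is constant.
\end{lemma}

\begin{proof}
Let $L<G_1$ be the subgroup fixing the two points. It is open, so $Z=\Delta\backslash(L\times G_2)$ carries a finite measure of full support that is invariant under right translations. Regard $f$ and $Pf$ as continuous functions on $Z$ through the map $(l,g)\mapsto go_2$. By \eqref{eq:P} they have the same integral. Hence $Pf\leq f$ forces $Pf=f$.

Now fix $y\in X_2$. The function $h=\min(f,f(y))$ is also bounded and $\Delta$-invariant, and it satisfies $Ph\leq h$. So $Ph(y)=h(y)=f(y)$, which means that $f(y')\geq f(y)$ for every neighbor $y'$ of $y$. Since adjacency is symmetric and the graph is connected, $f$ is constant.
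\end{proof}

For the next lemma, recall Neumann's result \cite{Ne54} that no group is a finite union of cosets of subgroups of infinite index.

\begin{lemma}\label{lem:escape}
Let $\{i,j\}=\{1,2\}$, and let $F\subset\Gamma\setminus\{e\}$ and $E\subset X_i$ be finite. There is $h\in\Gamma_j$ such that $h\gamma h^{-1}o_i\notin E$ for all $\gamma\in F$.
\end{lemma}

\begin{proof}
The elements of $\Gamma$ that centralize a finite-index subgroup of $\Gamma_j$ form a subgroup $N$. It is normal because $\Gamma_j$ is commensurated. If $N=\Gamma$, then by finite generation some finite-index subgroup of $\Gamma_j$ is central in $\Gamma$. This is impossible, as $\Gamma_j$ is infinite and $\Gamma$ is simple. So $N=\{e\}$, and each $\gamma\in F$ has a centralizer of infinite index in $\Gamma_j$.

The set $R=\{g\in\Gamma\mid go_i\in E,\ go_j\in\Gamma_jFo_j\}$ is finite, because $E$, $\Gamma_jFo_j$ and the stabilizer of $(o_1,o_2)$ are finite. If $h\in\Gamma_j$ and $\gamma\in F$ satisfy $h\gamma h^{-1}o_i\in E$, then $h\gamma h^{-1}\in R$. For fixed $\gamma\in F$ and $r\in R$, the set $\{h\in\Gamma_j\mid h\gamma h^{-1}=r\}$ is empty or is a coset of the centralizer of $\gamma$ in $\Gamma_j$. By Neumann's lemma, these finitely many sets do not cover $\Gamma_j$.
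\end{proof}

\subsection{Density operators}

Let $\cH$ be a separable Hilbert space, and let $\HS(\cH)$ be the Hilbert space of Hilbert--Schmidt operators on it, with norm $\|\cdot\|_2$. A unitary representation $\pi$ on $\cH$ acts on operators by $\gamma\cdot a=\pi(\gamma)a\pi(\gamma)^*$. On $\HS(\cH)$, this action is the representation $\pi\otimes\overline\pi$.

\begin{lemma}\label{lem:wm}
Every finite-dimensional unitary representation of $\Gamma$ is trivial. If a unitary representation $\pi$ of $\Gamma$ has no nonzero invariant vector, then neither has $\pi\otimes\overline\pi$.
\end{lemma}

\begin{proof}
A nontrivial finite-dimensional representation would be faithful. Finitely generated linear groups are residually finite \cite{Ma40}, whereas $\Gamma$ is infinite and simple. This proves the first claim. If $T\neq0$ is an invariant Hilbert--Schmidt operator, a nonzero eigenvalue of $T^*T$ has a finite-dimensional invariant eigenspace. By the first claim, this space consists of invariant vectors.
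\end{proof}

A \emph{density operator} is a positive operator $a$ of trace $1$. Its square root is a unit vector of $\HS(\cH)$. The \emph{affinity} of two density operators is
\[
\Aff(a,b)=\langle a^{1/2},b^{1/2}\rangle=\Tr(a^{1/2}b^{1/2})\in[0,1].
\]
Part $(\rm ii)$ below is the classical Wigner--Yanase--Lieb concavity theorem \cite{WY63,Li73}. For completeness we include the variational proof, which goes back to Pusz--Woronowicz \cite{PW78} and Kosaki \cite{Ko82}.

\begin{lemma}\label{lem:affinity}
\begin{enumerate}[$(\rm i)$]
\item For every density operator $a$ and every unitary $u$, we have $|\Tr(au)|^2\leq\Aff(uau^*,a)$.
\item The function $(a,b)\mapsto\Aff(a,b)$ is jointly concave.
\end{enumerate}
\end{lemma}

\begin{proof}
$(\rm i)$ Write $\Tr(au)=\Tr(a^{1/2}\cdot a^{1/4}ua^{1/4})$. By the Cauchy--Schwarz inequality,
\[
|\Tr(au)|^2\leq\|a^{1/4}ua^{1/4}\|_2^2=\Tr(ua^{1/2}u^*a^{1/2})=\Aff(uau^*,a).
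\]

$(\rm ii)$ For $r>0$, let
\[
Q_r(a,b)=\inf_z\Bigl(\Tr\bigl((1-z)^*a(1-z)\bigr)+r\Tr(zbz^*)\Bigr),
\]
where $z$ ranges over all bounded operators. As an infimum of affine functions of $(a,b)$, the function $Q_r$ is concave. Take orthonormal eigenbases $(e_i)$ of $a$ and $(f_j)$ of $b$, with eigenvalues $\alpha_i$ and $\beta_j$. Put $c_{ij}=\langle f_j,e_i\rangle$ and $z_{ij}=\langle zf_j,e_i\rangle$. The quantity to be minimized is
\[
\sum_{i,j}\bigl(\alpha_i|c_{ij}-z_{ij}|^2+r\beta_j|z_{ij}|^2\bigr).
\]
We may choose finitely many $z_{ij}$ optimally and set the others equal to $0$. Since $\sum_{i,j}\alpha_i|c_{ij}|^2=1$ is finite, the infimum is the sum of the termwise minima:
\[
Q_r(a,b)=\sum_{i,j}\frac{r\alpha_i\beta_j}{\alpha_i+r\beta_j}\,|c_{ij}|^2,
\]
where $0/0$ is read as $0$. Integrate against $r^{-3/2}\dd r$, substituting $r=s\alpha_i/\beta_j$ in each nonzero term. With $I=\int_0^\infty s^{-1/2}(1+s)^{-1}\dd s<\infty$, we get
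\[
\int_0^\infty Q_r(a,b)\,r^{-3/2}\dd r=I\sum_{i,j}\sqrt{\alpha_i\beta_j}\,|c_{ij}|^2=I\cdot\Aff(a,b).
\]
So $\Aff$ is an integral of concave functions.
\end{proof}

\section{Howe--Moore averaging}\label{sec:averaging}

\subsection{An equivariant family of unit vectors}

The following proposition is the main step of the proof.

\begin{proposition}\label{prop:family}
Let $\psi\in\cP(\Gamma)$ satisfy $t(\psi)=0$. There exist $\varphi\in\cC(\psi)$, a unitary representation of $\Gamma$ on a Hilbert space $\cK$ without nonzero invariant vectors, and a $\Gamma$-equivariant map $\xi:X_1\times X_2\to\cK$ such that
\begin{enumerate}[$(\rm i)$]
\item $|\varphi(\gamma)|^2\leq\langle\xi(\gamma o_1,\gamma o_2),\xi(o_1,o_2)\rangle$ for all $\gamma\in\Gamma$;
\item for all $x,x'\in X_1$, the number $\langle\xi(x,y),\xi(x',y)\rangle$ does not depend on $y\in X_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
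Let $(\pi,\cH,v)$ be the GNS triple of $\psi$. Since $v$ is cyclic and $t(\psi)=0$, the representation $\pi$ has no nonzero invariant vector. Let $\cD$ be the set of density operators $a$ on $\cH$ for which the function $\gamma\mapsto\Tr(a\pi(\gamma))$ lies in $\cC(\psi)$. This set is convex, $\Gamma$-invariant and closed in trace norm, and it contains the projection onto $\C v$.

Every finite subgroup of $\Gamma$ fixes a point of $\cD$, by averaging. The stabilizers in $X_1\times X_2$ are finite, so we can choose, orbit by orbit, an equivariant map $b:X_1\times X_2\to\cD$. Let $P$ act on such maps in the second variable. For $n\geq2$, put
\[
a_n=\frac1n\sum_{k\geq0}\Bigl(1-\frac1n\Bigr)^kP^kb.
\]
This is again an equivariant map from $X_1\times X_2$ to $\cD$, and
\begin{equation}\label{eq:resolvent}
a_n=\frac1n\,b+\Bigl(1-\frac1n\Bigr)Pa_n.
\end{equation}

Fix a free ultrafilter $\omega$ on $\N$. Let $\cK$ be the ultrapower of $\HS(\cH)$, that is, the Hilbert space obtained from bounded sequences and the inner product $\lim_\omega\langle S_n,T_n\rangle$. The group $\Gamma$ acts on it coordinatewise. By Lemma~\ref{lem:wm}, inequality \eqref{eq:T} holds in $\HS(\cH)$. As $\Sigma$ is finite, it also holds in $\cK$, so $\cK$ has no nonzero invariant vector. Define
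\[
\xi(x,y)=\bigl(a_n(x,y)^{1/2}\bigr)_n\in\cK,
\qquad
\varphi(\gamma)=\lim_\omega\Tr\bigl(a_n(o_1,o_2)\pi(\gamma)\bigr).
\]
The map $\xi$ is equivariant, and $\varphi\in\cC(\psi)$ because $\cC(\psi)$ is closed. Assertion $(\rm i)$ follows from Lemma~\ref{lem:affinity}$(\rm i)$, applied to $a_n(o_1,o_2)$ and $\pi(\gamma)$, by passing to the limit.

To prove $(\rm ii)$, fix $x,x'\in X_1$ and put $f_n(y)=\Aff(a_n(x,y),a_n(x',y))$. Apply Lemma~\ref{lem:affinity}$(\rm ii)$ to the finite convex combination \eqref{eq:resolvent}, and discard the nonnegative term coming from $b$. This gives
\[
f_n\geq\Bigl(1-\frac1n\Bigr)Pf_n.
\]
Each vertex has finitely many neighbors, so the limit
\[
f(y)=\lim_\omega f_n(y)=\langle\xi(x,y),\xi(x',y)\rangle
\]
satisfies $Pf\leq f$. It takes values in $[0,1]$ and, by equivariance, it is invariant under the subgroup of $\Gamma$ fixing $x$ and $x'$. By Lemma~\ref{lem:liouville}, it is constant.
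\end{proof}

\subsection{Decay at infinity}

We write $x\to\infty$ when $x$ leaves every finite subset of $X_i$. The Howe--Moore property enters only through the next lemma.

\begin{lemma}\label{lem:limit}
Let $v$ be a map from $X_i$ to a Hilbert space such that $\langle v(\gamma x),v(\gamma x')\rangle=\langle v(x),v(x')\rangle$ for all $\gamma\in\Gamma$ and $x,x'\in X_i$. Then $v(x)$ converges weakly as $x\to\infty$.
\end{lemma}

\begin{proof}
By density, each $g\in G_i$ agrees on $\{x,x'\}$ with an element of $\Gamma$. So the inner products are $G_i$-invariant, and $V(g)v(x)=v(gx)$ defines a unitary representation $V$ of $G_i$ on the closed span of $v(X_i)$. It is continuous, since each $v(x)$ has an open stabilizer. Let $v_0$ be the invariant component of $v(o_i)$. By the Howe--Moore property,
\[
v(go_i)-v_0=V(g)\bigl(v(o_i)-v_0\bigr)
\]
tends weakly to $0$ as $g$ leaves the compact subsets of $G_i$. These subsets have finite image in $X_i$, so $v(x)\to v_0$ weakly.
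\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The case $t(\varphi)=1$ is trivial. Otherwise, splitting off the invariant component of the GNS vector gives $\varphi=t1_\Gamma+(1-t)\psi$ with $t=t(\varphi)$ and $t(\psi)=0$. Then $\cC(\varphi)=t1_\Gamma+(1-t)\cC(\psi)$, so it suffices to show that $\delta_e\in\cC(\psi)$. Let $\varphi_0\in\cC(\psi)$, $\cK$ and $\xi$ be given by Proposition~\ref{prop:family}.

\smallskip\noindent\emph{Step 1: two weak limits.}
Fix $y\in X_2$. By Proposition~\ref{prop:family}$(\rm ii)$ and equivariance,
\[
\langle\xi(\gamma x,y),\xi(\gamma x',y)\rangle
=\langle\xi(\gamma x,\gamma y),\xi(\gamma x',\gamma y)\rangle
=\langle\xi(x,y),\xi(x',y)\rangle.
\]
By Lemma~\ref{lem:limit}, the weak limit $\eta(y)=\lim_{x\to\infty}\xi(x,y)$ exists. Letting $x\to\infty$ in $\gamma\,\xi(x,y)=\xi(\gamma x,\gamma y)$ gives $\gamma\,\eta(y)=\eta(\gamma y)$. Thus Lemma~\ref{lem:limit} also applies to $\eta$, and the weak limit $\lim_{y\to\infty}\eta(y)$ exists. Since $\eta$ is equivariant, this limit is $\Gamma$-invariant, so it is $0$.

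\smallskip\noindent\emph{Step 2: two conjugations.}
Let $F\subset\Gamma\setminus\{e\}$ be finite, let $\varepsilon>0$, and put $w=\xi(o_1,o_2)$. By Step~1, there is a finite $\Gamma_2$-invariant set $E_2\subset X_2$ outside of which $|\langle\eta(y),w\rangle|<\varepsilon$. Lemma~\ref{lem:escape} provides $h\in\Gamma_1$ such that $F'=hFh^{-1}$ satisfies $F'o_2\cap E_2=\varnothing$. The finite set $Y=\Gamma_2F'o_2$ is then disjoint from $E_2$. Hence, by the definition of $\eta$, there is a finite set $E_1\subset X_1$ such that
\begin{equation}\label{eq:small}
|\langle\xi(x,y),w\rangle|<\varepsilon
\qquad\text{for all }x\notin E_1\text{ and }y\in Y.
\end{equation}
Lemma~\ref{lem:escape} now provides $k\in\Gamma_2$ such that $k\gamma k^{-1}o_1\notin E_1$ for all $\gamma\in F'$. We also have $k\gamma k^{-1}o_2=k\gamma o_2\in Y$. With $g=kh$, Proposition~\ref{prop:family}$(\rm i)$ and \eqref{eq:small} give
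\[
|\varphi_0(g\gamma g^{-1})|^2<\varepsilon\qquad\text{for all }\gamma\in F.
\]
So $\delta_e$ is a pointwise limit of conjugates of $\varphi_0$, and $\delta_e\in\cC(\psi)$.
\end{proof}

\section{Twin-building lattices}\label{sec:twin}

\subsection{Split Kac--Moody groups}

Let $\Gamma=\Lambda/Z(\Lambda)$ be as in Theorem~\ref{thm:main}. It acts faithfully on both halves of the twin building of $\Lambda$, which are infinite and locally finite. Let $G_+$ and $G_-$ be its closures in their automorphism groups. These groups are second countable, totally disconnected and locally compact. They are transitive on chambers, hence noncompact, and $\Gamma$ is dense in each of them by construction. We quote three results, which are also the inputs listed in \cite[Proposition~4.7]{HLB26}.

\begin{proposition}\label{prop:inputs}
Suppose that $q\geq11$, or that $q\geq4$ and $W$ is $3$-spherical.
\begin{enumerate}[$(\rm i)$]
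\item The diagonal image of $\Gamma$ is a lattice in $G_+\times G_-$. See \cite{Re99} and \cite[Proposition~2]{CR09}; the required convergence of $\sum_{w\in W}q^{-\ell(w)}$ is \cite[Lemma~5.1]{CT26}.
\item The group $\Gamma$ is simple. See \cite[Theorem~20]{CR09} and the discussion after it.
\item The groups $G_+$ and $G_-$ have property~{\rm (T)} and the Howe--Moore property. See \cite[Proposition~4.1 and Corollary~D]{CT26}.
\end{enumerate}
\end{proposition}

By $(\rm i)$ and $(\rm iii)$, the group $\Gamma$ has property~(T). Thus Theorem~\ref{thm:criterion} and Lemma~\ref{lem:wm} apply to $\Gamma<G_+\times G_-$.

\subsection{Charmenability and charfiniteness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We check conditions $(\rm i)$--$(\rm v)$ of Section~\ref{sec:charm}. A nonempty compact convex invariant subset of $\cP(\Gamma)$ contains $\cC(\varphi)$ for some $\varphi$, and therefore contains a trace by Theorem~\ref{thm:criterion}. This is $(\rm i)$.

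If $\tau$ is a trace, then $\cC(\tau)=\{\tau\}$, so $\tau=t(\tau)1_\Gamma+(1-t(\tau))\delta_e$. The traces thus form a segment, and the characters are its endpoints $1_\Gamma$ and $\delta_e$. The first generates $\C$ and the second is supported on $\{e\}$, which proves $(\rm ii)$.

Since $\Gamma$ is simple and nonamenable, $\Rad(\Gamma)=\{e\}$, which is $(\rm iii)$. Lemma~\ref{lem:wm} gives $(\rm iv)$. Finally, $\lambda\otimes\overline\lambda$ is a multiple of $\lambda$ and $\Gamma$ is nonamenable, so $\delta_e$ is not amenable. The only amenable character is therefore the one-dimensional character $1_\Gamma$, which proves $(\rm v)$.
\end{proof}

\subsection{Rigidity consequences}

\begin{proof}[Proof of Corollary~\ref{cor:subgroups}]
The characters were determined above. A proper subgroup $H<\Gamma$ has infinite index, so $\ell^2(\Gamma/H)$ has no nonzero invariant vector.

Let $m$ be a conjugation-invariant probability measure on the proper subgroups. The trace $\chi(\gamma)=m(\{H\mid\gamma\in H\})$ is a coefficient of $\int^\oplus\ell^2(\Gamma/H)\dd m(H)$, so $t(\chi)=0$. Hence $\chi=\delta_e$ and $m=\delta_{\{e\}}$. The claim on invariant random subgroups follows by splitting off the atom at $\Gamma$.

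For a proper subgroup $H$, Theorem~\ref{thm:criterion} gives $\delta_e\in\cC(1_H)$. So for each finite $F\subset\Gamma\setminus\{e\}$, some convex combination of conjugates of $1_H$ has sum less than $1$ over $F$. One of these conjugates vanishes on $F$. Hence $\{e\}$ lies in the closure of the conjugacy class of $H$, and the only minimal closed invariant sets of subgroups are $\{\{e\}\}$ and $\{\Gamma\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unitary}]
Lemma~\ref{lem:wm} and \eqref{eq:T} show that $\rho$ is weakly mixing and nonamenable. View the states of $\rC^*_\rho(\Gamma)$ as elements of $\cP(\Gamma)$. By \eqref{eq:T}, $\rho$ does not weakly contain the trivial representation, so every such state $\varphi$ has $t(\varphi)=0$. By Theorem~\ref{thm:criterion}, every nonempty closed convex invariant set of states contains $\delta_e$.

Taking the whole state space shows that $\rho$ weakly contains $\lambda$. Taking a single tracial state shows that it equals $\delta_e$. Taking the states that vanish on a proper ideal $J$ shows that $\delta_e$ vanishes on $J$. Since $\delta_e$ is faithful on $\rC^*_\lambda(\Gamma)$, the image of $J$ in $\rC^*_\lambda(\Gamma)$ is zero.
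\end{proof}

\end{document}
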